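# Synchronizing random automata: the complete asymptotic expansion, and reset words of length O(√n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the probability that a random automaton with $n$ states and $k\ge2$ letters is not synchronizing has a complete asymptotic expansion in powers of $1/n$. Its leading term is $\rho n^{1-k}$, where $\rho=e^{-k(1-\rho)}$ and $0<\rho<1$. The method also covers automata in which some letters are random permutations, answering a question of Cameron. We further prove that the shortest reset word has length $O(\sqrt n)$, both with high probability and in expectation.

## 1. Introduction

An automaton has state set $Q=\{1,\dots,n\}$ and $k$ letters, each acting as a map on $Q$. We write $xw$ for the image of a state $x$ under a word $w$. The automaton is *synchronizing* if $|Qw|=1$ for some word $w$. The least length of such a *reset word* is denoted by $\mathrm{rt}$.

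Fix $r\ge0$ and $s\ge1$ with $k=r+s\ge2$. Let $A$ have $k$ independent letters, of which $r$ are uniform permutations and $s$ are uniform maps. The usual random automaton is the case $r=0$. Let $p_n$ be the probability that $A$ is not synchronizing.

### Previous results

Cameron [4] proposed the study of $p_n$ as an analogue of the problem of generating the symmetric group, for which Dixon [6] found a complete expansion. Berlinkov [2] proved $p_n=\Theta(1/n)$ for two maps. For $k$ maps he suggested the bound $O(n^{-k/2})$ and left the exact order open. Cameron also asked about mixed alphabets, singling out $r=s=1$. I know of no earlier solution of that case. The related model of an $n$-cycle and a random map is treated in [1].

For two maps, $\mathrm{rt}$ is conjectured to be $\Theta(\sqrt n)$, both with high probability and in expectation; see [8] and the 2026 survey [13]. The known upper bounds are as follows.

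- Following Nicaud [12], Chapuy and Perarnau [5] proved $O(\sqrt n\log n)$ with high probability.
- Martinsson [9] proved $O(\varepsilon^{-1}\sqrt{n\log n})$ with probability $1-\varepsilon$.
- For the expectation, Berlinkov and Szykuła [3] proved $n^{3/2+o(1)}$. The refinements recorded in [13] are still superlinear.

For $(r,s)=(2,1)$, Gerencsér and Várkonyi [7] proved $O(\sqrt n\log^{3/2}n)$ with high probability.

### New results

A set of states is *closed* if every letter maps it into itself. Its *basin* is the set of states from which it can be reached. A *sink* is a minimal nonempty closed set. Distinct sinks are disjoint. An automaton is synchronizing exactly when it has a synchronizing sink with basin $Q$.

Let $c_m$ count the strongly connected automata on $\{1,\dots,m\}$ with $r$ permutation letters and $s$ arbitrary letters. Let $\sigma_m$ count those that are also synchronizing. Writing $(n)_j$ for the falling factorial, define

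$$\sum_{j\ge0}\delta_j\frac{z^j}{j!}=\exp\Big(-\sum_{m\ge1}c_m\frac{z^m}{m!}\Big),\qquad \omega_n(j)=\binom nj\,n^{-sj}\,(n)_j^{-r}.$$

Condition on two given disjoint sets $T,T'$, of sizes $m\ge1$ and $j\ge0$, being closed. Let $q_n(m,j)$ be the conditional probability that the basin of $T$ has at most $n/2$ states.

**Theorem 1.** For every fixed $R\ge1$,

$$1-p_n=\sum_{j=0}^R\delta_j\,\omega_n(j)+\sum_{\substack{m\ge1,\ j\ge0\\ m+j\le R}}\binom{m+j}{m}\sigma_m\delta_j\,\omega_n(m+j)\big(1-q_n(m,j)\big)+O\big(n^{-(k-1)(R+1)}\big).\tag{1}$$

Each $q_n(m,j)$ has a complete asymptotic expansion in powers of $1/n$, given in Lemma 8. Hence so does $p_n$. Its first term is

$$p_n=\rho\,n^{1-k}+O(n^{-k}).$$

Here $\rho$ is the root in $(0,1)$ of $\rho=e^{-k(1-\rho)}$ if $r=0$, and $\rho=e^{-s}$ if $r\ge1$.

In particular, a random permutation and a random map fail to synchronize with probability asymptotic to $1/(en)$. For two maps we also compute the next term:

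$$p_n=\frac\rho n+\Big(2-\rho+3\rho^2+\frac{\rho(1-\rho)}{(1-2\rho)^2}\Big)\frac1{n^2}+O(n^{-3}).\tag{2}$$

The two coefficients are $0.20318\ldots$ and $2.3801\ldots$. At $n=100$ they predict 2270 non-synchronizing automata per million. The experiment in [8] found 2250.

**Theorem 2.** There is a constant $C=C(r,s)$ such that $A$ has a reset word of length at most $C\sqrt n$ with probability $1-O(n^{1-k})$. Moreover,

$$\mathbb E[\mathrm{rt}(A)\mid A\text{ is synchronizing}]\le C\sqrt n.$$

This proves the upper bound in both forms of the $\Theta(\sqrt n)$ conjecture. We do not prove the matching lower bound. The known lower bound is of order $n^{1/3}$ (see [9]).

### Method

Monteil and Nurligareev [11] expand the probability of connectedness by marking small components and applying inclusion–exclusion. Their coefficients form the *derivative sequence*, whose generating function is $1-e^{-C(z)}$ when $C(z)$ counts the components. We apply this idea to sinks, and $(-\delta_j)_{j\ge1}$ is the resulting derivative sequence.

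To do so, we must show that small sinks are the only obstruction to synchronization at every polynomial order. We prove this in Section 3 by strengthening Martinsson's double exposure argument for pairs [9]. Section 4 derives the expansion. Section 5 extends the argument of Section 3 to sets of about $\sqrt n$ states.

## 2. Tools

Throughout, $n$ is large and $a$ is a fixed letter that acts as a uniform map. A quantity is *negligible* if it is $O(n^{-K})$ for every $K$. Put $M=\log^7n$ and $D=\log^8n$. A set is *small* if it has at most $M$ states.

We often reveal $A$ by querying its transitions one at a time. After at most $n/2$ queries, a new query returns any given state with conditional probability at most $2/n$. The unqueried $a$-transitions remain independent and uniform.

A word $w$ *merges $x,y$ avoiding $F\subseteq Q$* if it has a prefix $w'$ such that $xw'=yw'$ and the two paths labelled $w'$ contain no state of $F$. This depends only on the transitions out of $Q\setminus F$.

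Let $v_1,\dots,v_m$ be independent uniform states, independent of $A$. A *node* is a pair $(i,w)$, and its *position* is $v_iw$. Its parent is obtained by deleting the last letter of $w$. An *exploration* visits nodes one at a time, each after its parent, choosing each node on the basis of the positions already seen.

A visited node is *isolated* if no other visited node has the same position. If an isolated node has no visited child, then no transition from its position has been queried.

**Lemma 3.** Suppose an exploration visits at most $V\le n/2$ nodes. Let $\mathcal N$ be a fixed set of nodes, closed under taking parents, of which at most $N$ are visited. With probability at least $1-4NV/n$, all visited nodes of $\mathcal N$ remain isolated.

*Proof.* At the first failure, a new node $\beta$ receives the position of an earlier node $\alpha$, and one of the two lies in $\mathcal N$.

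Suppose the transition leading to $\beta$ was queried earlier, on a visit to $\beta'$. Then the parents of $\beta$ and $\beta'$ are distinct and share a position. If $\beta\in\mathcal N$, this is an earlier failure. If $\alpha\in\mathcal N$, then $\beta'=\alpha$, because $\alpha$ was isolated, and we again have an earlier failure.

So $\beta$ is a root or results from a new query. At most $N$ visits must avoid at most $V$ positions each, and the other visits must avoid at most $N$ positions each. A union bound finishes the proof. ∎

**Lemma 4.** Except with negligible probability, every fibre of every word of length at most $\log^2n$ has at most $D$ states.

*Proof.* Fix a word $w$ of length $t\le\log^2n$. Follow it successively from $b=\lceil\log^3n\rceil$ independent uniform states. Given the earlier paths, each path meets one of them with probability at most $2b(t+1)^2/n$. So all the endpoints coincide with probability at most $(2b(t+1)^2/n)^{b-1}$.

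If $w$ has a fibre larger than $D$, the endpoints coincide with conditional probability at least $(D/n)^b$. Such a fibre therefore exists with probability at most

$$n\big(2b(t+1)^2/D\big)^{b-1}\le n2^{1-b}.$$

Sum over the $e^{O(\log^2n)}$ words. ∎

**Lemma 5.** Suppose $\mathbb P(A\in\mathcal G)\ge1/n$. Except with probability $e^{-\Omega(n^{0.2})}$, the automaton $A$ differs from some member of $\mathcal G$ in at most $n^{0.6}$ transitions.

*Proof.* Let $X$ be the least number of transitions in which $A$ differs from a member of $\mathcal G$. Reveal the $kn$ transitions in order. The Doob martingale of $X$ has increments at most 2; for a permutation letter, couple two outcomes by a transposition. Azuma's inequality gives

$$\mathbb P(|X-\mathbb EX|\ge t)\le2e^{-t^2/(8kn)}.$$

Take $t=n^{0.6}/2$. Since $\mathbb P(X=0)\ge1/n$, we have $\mathbb EX<t$, and the claim follows. ∎

## 3. Small sinks are the only obstruction

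**Lemma 6.** Let $\ell$ be the largest integer with $k^\ell\le n/\log^2n$. Except with negligible probability, the following holds for every $F$ with $|F|\le n^{0.9}$: at least $n^2/\log^3n$ ordered pairs of states can be merged avoiding $F$ by words of length $\ell$.

*Proof.* From two independent uniform states, visit all nodes $(i,w)$ with $|w|<\ell$. For each $w$ of length $\ell-1$, apply Lemma 3 to $(1,w)$, $(2,w)$ and their ancestors. Both nodes are isolated with probability $1-O(\ell k^\ell/n)=1-o(1)$.

So, with probability at least $1/2$, this happens for at least half of these words. For such words, the events $v_1wa=v_2wa$ are conditionally independent, each of probability $1/n$. Hence the expected fraction of pairs merged by words of length $\ell$ is at least $2c/\log^2n$, for a constant $c>0$.

Let $\mathcal G$ consist of the automata that satisfy the fibre bound of Lemma 4 and in which this fraction is at least $c/\log^2n$. Then $\mathbb P(A\in\mathcal G)\ge1/n$.

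Fix $A_0\in\mathcal G$ and a state $z$. Suppose a word of length $\ell$ merges a pair and one of the two paths visits $z$. The word and the time of this visit determine the common endpoint. So there are at most $k^\ell(\ell+1)D^2=n^{1+o(1)}$ such pairs. Forbidding $2n^{0.9}$ states therefore loses at most $n^{1.9+o(1)}$ pairs.

By Lemma 5, except with negligible probability, $A$ agrees with some $A_0\in\mathcal G$ outside a set $F_0$ of at most $n^{0.6}$ states. Forbid $F\cup F_0$ in $A_0$. ∎

**Proposition 7.** Except with negligible probability, any two states, neither of which can reach a small sink, are merged by a word of length $O(\log n)$. In particular, it is negligibly likely that $A$ has no small sink and is not synchronizing.

*Proof.* By a union bound, it suffices to treat fixed states $x\ne y$. Put $J=\lceil\log n\rceil$, and let $b$ be the least integer with $k^b\ge\log^5n$.

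Call $x$, $y$ and all answers to queries *seen*. A query is a *collision* if its answer was already seen. We make up to $J$ attempts. An attempt is abandoned at its first collision, and we stop after the first attempt that is not abandoned. Transitions queried in earlier attempts are *old*.

Each attempt places tokens at $x$ and $y$ and moves both by the same letters.

1. Read a shortest word along which the first token uses a transition that is not old.
2. Do the same for the second token, unless it has already used such a transition.
3. If the tokens coincide, stop. Otherwise read a letter that is unqueried at both positions.
4. Follow all words of length $b$ from both tokens.

If the word required in step 1 or 2 does not exist, we also stop. In that case, every state reachable from the token concerned has been seen.

*The letter in step 3 exists.* In the absence of collisions, the new queries form trees hanging from previously seen states. After step 2, both tokens are at new states in these trees. If one token is not at a leaf, it lies on the path of the other. Then exactly one transition from its position has been queried, and the other token is at a leaf. Since $k\ge2$, a suitable letter exists.

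*The words in steps 1 and 2 are short.* Let $B_t$ be the set of states reachable from the token by at most $t$ old transitions. Assume the required word exists. As long as all transitions from $B_t$ are old, we have

$$|B_{t+1}|>|B_t|\qquad\text{and}\qquad |B_{t+1}|\ge k|B_t|-J.$$

The second inequality holds because there have been fewer than $J$ collisions, and the other queries have distinct answers. So $|B_t|-J$ is positive after $J$ steps and at least doubles at each later step. The word therefore has length at most $J+\log_2n+2$.

It follows that all the attempts together make $O(\log^6n)$ queries and see at most $M$ states. The probability that all $J$ attempts are abandoned is at most $(2M^2/n)^J$, which is negligible. If an attempt stops before step 4, then either $x,y$ have been merged or one of them can reach a small sink.

Otherwise we obtain $k^b$ words $g$ of length $O(\log n)$ such that the $2k^b$ states $xg,yg$ are distinct and have no queried transitions. Let $U$ be the set of these states. Now reveal all transitions out of $Q\setminus U$. This determines whether the conclusion of Lemma 6 holds for $F=U$, while the pairs $(xga,yga)$ remain independent and uniform.

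If that conclusion holds, the probability that none of these pairs is merged by a word of length $\ell$ is at most

$$(1-\log^{-3}n)^{k^b}\le e^{-\log^2n}.$$

This is negligible. ∎

## 4. Proof of Theorem 1

### Basins

Fix $m\ge1$ and $j\ge0$. Condition on $T,T'$ being closed, as in the definition of $q_n(m,j)$. Call the other $N=n-m-j$ states *free*. Their map transitions are independent and uniform on $Q$, and the permutation letters permute them uniformly. This distribution does not depend on the automata carried by $T$ and $T'$.

Let $B$ be a set of $t$ free states, and put $\tau=m+t$. The basin of $T$ equals $T\cup B$ exactly when three conditions hold:

- $B$ is invariant under the permutation letters;
- no map transition from another free state enters $T\cup B$;
- every state of $B$ reaches $T$ by a path inside $T\cup B$.

Let $b_{t,i}$ count the ways to choose $i$ of the $st$ map transitions from $B$, together with targets in $T\cup B$, so that the third condition holds when the others leave $T\cup B$. If $r\ge1$, average this number over the $r$ permutations of $B$. The basin then has size $\tau$ with probability $f_t(1/n)$, where

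$$f_t(z)=\binom{1/z-m-j}{t}^{1-r}(1-\tau z)^{s(1/z-j-\tau)}\sum_{i=0}^{st}b_{t,i}\,z^i(1-\tau z)^{st-i}.\tag{3}$$

**Lemma 8.** It is negligibly likely that the size of the basin lies strictly between $M$ and $n-M$. Each $f_t$ is analytic at 0, and for every $K\ge1$,

$$q_n(m,j)=\sum_{i<K}\Big(\sum_{t\ge0}[z^i]f_t(z)\Big)n^{-i}+O(n^{-K}).$$

The inner series converge geometrically, and the constant term is $\rho^m$.

*Proof.* Let $M<\tau<n-M$ and put $\lambda=\tau(n-\tau)/n$, so that $\lambda\ge M/2$. If $r\ge1$, then

$$f_t(1/n)\le(1-\tau/n)^{n-j-\tau}\le e^{j-\lambda}.$$

If $r=0$, every state of $B$ needs a transition into $T\cup B$. Therefore

$$f_t(1/n)\le\mathbb P\big(\mathrm{Bin}(N,\,1-(1-\tau/n)^k)=t\big).$$

This binomial variable has mean at least $t+\lambda-j$ and variance at most $k\lambda$. Bernstein's inequality bounds the probability by $e^{-\Omega(\lambda)}$. This proves the first assertion.

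Next consider the complex disc $|z|\le1/(4(\tau+j)^2)$. Uniformly in $t$:

- the middle factor of (3) is analytic and equals $e^{-s\tau+O(1)}$;
- the factors $(1-\tau z)^{st-i}$ are $O(1)$;
- the binomial coefficient is $z^{-t}/t!$ times a polynomial of modulus $e^{O(1)}$.

Suppose $r\ge1$. The bound $b_{t,i}\le(st\tau)^i/i!$ gives $f_t(z)=O(e^{-st})$ on the disc. We have $f_0(0)=e^{-sm}$. For $t\ge1$ we have $b_{t,0}=0$, since permutation letters cannot enter $T$, and so $f_t(0)=0$.

Suppose $r=0$. Every configuration counted by $b_{t,i}$ contains a spanning forest directed towards $T$. So $b_{t,i}=0$ for $i<t$, and Cayley's forest formula gives

$$b_{t,t}=k^tm\tau^{t-1},\qquad b_{t,t+i}\le b_{t,t}\,(kt\tau)^i/i!.$$

Hence $f_t$ is analytic on the disc, and there

$$f_t(z)=O(f_t(0)),\qquad f_t(0)=\frac{k^tm\tau^{t-1}e^{-k\tau}}{t!}=O\big((ke^{1-k})^t\big).$$

By the Borel–Tanner formula, $f_t(0)$ is the probability that a Poisson$(k)$ branching process with $m$ ancestors has total size $\tau$. These probabilities sum to the extinction probability $\rho^m$.

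In both cases, $f_t=O(\theta^t)$ on its disc for some $\theta<1$. Cauchy's estimates give $[z^i]f_t=O(\theta^t\tau^{2i})$ for fixed $i$. For $\tau\le M$, they also bound the remainder after $K$ Taylor terms at $z=1/n$ by $O(\theta^t\tau^{2K}n^{-K})$. Sum over $\tau\le M$. Extending the sums of coefficients to all $t$ makes a negligible change. ∎

### Inclusion–exclusion

The expected number of closed sets of size $v$ is

$$\binom nv^{1-r}\Big(\frac vn\Big)^{sv}\le\binom nv\Big(\frac vn\Big)^{kv}\le\Big(e\,(v/n)^{k-1}\Big)^v.\tag{4}$$

In particular, $A$ has a small sink with probability $O(n^{1-k})$.

The complement of a basin is closed. So a small sink $T$ has basin $Q$ if and only if there is no other small sink and the basin of $T$ has at least $n-M$ states. Call the latter event $E_T$. By Proposition 7, outside a negligible event,

$$\mathbf 1\{A\text{ is synchronizing}\}=\sum_{\mathcal J}(-1)^{|\mathcal J|}+\sum_T\mathbf 1_{E_T}\sum_{\mathcal J\not\ni T}(-1)^{|\mathcal J|}.\tag{5}$$

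Here $\mathcal J$ ranges over all sets of small sinks, and $T$ over the synchronizing small sinks. The right side always equals 0 or 1.

Keep only the terms whose marked sinks, including $T$, have total size at most $R$. This changes nothing unless the small sinks have total size greater than $R$. In that case, the marked sinks of each retained term can be extended, one small sink at a time, to a closed set of size in $(R,R+M]$.

A closed set of size $v$ arises in this way from at most $(v+1)2^v\le4^v$ terms. The truncation error is at most twice the number of retained terms. By (4), its expectation is at most

$$2\sum_{R<v\le R+M}\big(4e(v/n)^{k-1}\big)^v=O\big(n^{-(k-1)(R+1)}\big).$$

A given set of $j$ states is closed and carries a prescribed automaton with probability $n^{-sj}(n)_j^{-r}$. By the exponential formula, $\delta_j$ counts the ways to divide this set into strongly connected automata, with a sign $-1$ for each part. So the first truncated sum in (5) has expectation $\sum_{j\le R}\delta_j\omega_n(j)$.

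For the second sum, let $T'$ be the union of $\mathcal J$. By Lemma 8, the conditional probability of $E_T$ differs negligibly from $1-q_n(|T|,|T'|)$. The same counting now gives the second sum in (1). This proves (1).

Each $\omega_n(j)$ is a rational function of $n$, so Lemma 8 yields the complete expansion. Taking $R=1$ gives

$$p_n=n^{1-k}q_n(1,0)+O(n^{2-2k}),$$

which has the stated leading term. ∎

### The second coefficient

We now prove (2). Take $r=0$, $m=1$ and $j=0$, and let $\tau$ denote the random size of the basin. Given the basin, the transitions from its complement are independent and uniform on that complement. Computing the expected number of closed $i$-subsets of $Q\setminus T$ in two ways gives

$$\binom{n-1}{i}=\mathbb E\Big[\binom{n-\tau}{i}(1-\tau/n)^{-ki};\ \tau\le n-i\Big].$$

Fix a rational $u\in(0,e^{-k})$, and let $n$ run through integers for which $un$ is an integer. Taking $i=(1-u)n$ and dividing by $\binom ni$, we get

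$$u=\mathbb E\Big[\frac{(un)_\tau}{(n)_\tau}(1-\tau/n)^{-k(1-u)n};\ \tau\le un\Big].$$

The integrand is at most $(ue^k)^\tau\le1$. Put $h=ue^{k(1-u)}$. For $\tau\le M$, the integrand equals

$$h^\tau\Big(1+\frac{(1-u)\big(\tau-(1-ku)\tau^2\big)}{2un}+O(\tau^4/n^2)\Big).$$

Let $G_i(h)=\sum_th^{t+1}[z^i]f_t(z)$, and let $\vartheta=h\frac d{dh}=\frac u{1-ku}\frac d{du}$. The bounds in Lemma 8 allow us to compare powers of $1/n$. We obtain $G_0=u$ and

$$G_1=\frac{1-u}{2u}\big((1-ku)\vartheta^2u-\vartheta u\big)=\frac{ku(1-u)}{2(1-ku)^2}.$$

The series $G_1$ converges for $|h|<1/\theta$, and $h$ increases to 1 as $u$ increases to $\rho<1/k$. So the identity extends analytically to $u=\rho$, giving

$$q_n(1,0)=\rho+\frac{k\rho(1-\rho)}{2(1-k\rho)^2\,n}+O(n^{-2}).$$

For $k=2$, we have $c_1=\sigma_1=1$, $c_2=9$ and $\sigma_2=6$. Hence $\delta_1=-1$ and $\delta_2=-8$. Substituting in (1) with $R=2$ gives (2).

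## 5. Proof of Theorem 2

Merging one pair at a time costs $O(\log n)$ letters per pair. We show that in a set of $m$ states, many pairs can be merged together at an average cost of $O(\kappa(m))$, where

$$\kappa(m)=\log(1+n/m^2),\qquad \sum_{m\ge1}\kappa(m)\le\int_0^\infty\log(1+n/x^2)\,dx=\pi\sqrt n.\tag{6}$$

We first treat random sets, and then all sets.

### Random sets

Put $L=\lfloor0.35\log_kn\rfloor$ and $J=\lceil\log n\rceil$. For $\sqrt n/\log^2n\le m\le\sqrt n\log^3n$, set

$$\mu=\frac{m^2}{21n},\qquad \nu=\max(1,\lfloor\mu\rfloor).$$

In this section, $\ell$ is the least integer with $k^{\ell-1}\min(1,\mu)\ge2$. Both $k^\ell$ and $\nu$ are $n^{o(1)}$, and $L+J\ell\le\log^2n$. Considering the cases $\mu\ge1$ and $\mu<1$ separately gives

$$\ell/\nu=O(\kappa(m)).\tag{7}$$

**Lemma 9.** Except with negligible probability, $A$ has the following property for every $m$ in the range above and every $F$ with $|F|\le n^{0.9}$. Let $v_1,\dots,v_m$ be independent uniform states. With probability at least $1-\exp(-n^{0.19})$, a single word of length $L+J\ell$ merges $v_i,v_{i'}$ avoiding $F$ for at least $J\nu/10$ disjoint pairs of indices $\{i,i'\}$.

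*Proof.* The estimates below are uniform in $m$, so we may fix $m$.

**A greedy procedure.** Initially, all indices are unused. For each word $g$ of length $L$, in a fixed order, set $w=g$ and perform $J$ rounds.

An *option* consists of a word $h$ of length $\ell$ and $\nu$ disjoint pairs of indices. Fix an order on the options in advance. An option is *valid* if its indices are unused and $v_iwh=v_{i'}wh$ for each of its pairs.

In each round, choose the first valid option, mark its indices permanently as used, and replace $w$ by $wh$. If there is no valid option, replace $w$ by $wa^\ell$.

The procedure produces $k^L$ words of length $L+J\ell$. It selects $X$ disjoint pairs, each merged by one of these words, where

$$X\le W:=k^LJ\nu=n^{0.35+o(1)}=o(m).$$

**Many rounds succeed.** Let both $A$ and the $v_i$ be random. Implement the procedure as an exploration. First visit all nodes of depth at most $L$. Then, in each round, visit all nodes $(i,wh)$ with $1\le|h|\le\ell$, level by level. At most $n^{0.85+o(1)}$ nodes are visited.

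For fixed $i$ and $g$, consider the nodes $(i,u)$ with $u$ a prefix or an extension of $g$. Only $n^{o(1)}$ of them are visited. By Lemma 3, they all remain isolated with probability $1-o(1)$.

Consider a given round, just before its last level is visited. By Markov's inequality and $W=o(m)$, with probability $1-o(1)$ there are at least $\lceil m/2\rceil$ unused indices $i$ for which all nodes $(i,wh')$ with $|h'|=\ell-1$ are isolated. For these indices, the states $v_iwh'a$ are conditionally independent and uniform. They form $k^{\ell-1}$ independent samples, one for each $h'$.

We claim that a sample of $\lceil m/2\rceil$ uniform states contains $\nu$ disjoint pairs of equal entries with probability at least $\frac12\min(1,\mu)$. Draw the entries in order, pairing each with an earlier unpaired entry of the same value when possible. Until $\nu$ pairs are found, each of the last $\lfloor m/4\rfloor$ draws has at least $m/4-2\nu\ge m/5$ distinct values that it can match. So the probability is at least

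$$\mathbb P\big(\mathrm{Bin}(\lfloor m/4\rfloor,\ m/(5n))\ge\nu\big).$$

This binomial variable has mean at least $\mu$. If $\mu\ge1$, it is at least $\lfloor\mu\rfloor$ with probability at least $1/2$. If $\mu<1$, it is positive with probability at least $1-e^{-\mu}\ge\mu/2$. This proves the claim.

By the choice of $\ell$, each round has a valid option with probability at least $1-e^{-1}-o(1)>1/2$. Hence $\mathbb EX\ge W/2$.

Let $\mathcal G$ consist of the automata that satisfy the fibre bound of Lemma 4 and for which $\mathbb E_vX\ge W/4$, where $\mathbb E_v$ averages only over the $v_i$. Since $X\le W$, we have $\mathbb P(A\in\mathcal G)\ge1/3-o(1)$.

**Few selected paths visit a given state.** Fix $A_0\in\mathcal G$, a state $z$, a round, and indices $i\ne i'$. Suppose $\{i,i'\}$ is selected in this round. Then every earlier round has the same outcome in the procedure run without $i$ and $i'$. Indeed, omitting these indices removes only options that were not chosen.

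So the current word $w$ is the one produced by that smaller procedure, which depends only on the other $m-2$ starting states. Condition on those states.

Suppose also that one of the two paths labelled $wh$ from $v_i,v_{i'}$ visits $z$. There are $k^\ell$ choices of $h$, and at most $\log^2n+1$ choices of the time of the visit. These choices determine a fibre of $wh$ containing both $v_i$ and $v_{i'}$. The probability that the pair is selected in this round and visits $z$ is therefore at most

$$k^\ell(\log^2n+1)D^2/n^2=n^{-2+o(1)}.$$

Sum over the $k^LJ$ rounds and the at most $m^2=n^{1+o(1)}$ pairs of indices. The expected number of selected pairs that visit $z$ is at most $Wn^{-1+o(1)}$. So any fixed set of at most $2n^{0.9}$ states meets the paths of only $o(W)$ selected pairs in expectation.

**Concentration.** By Lemma 5, except with negligible probability, $A$ agrees with some $A_0\in\mathcal G$ outside a set $F_0$ of at most $n^{0.6}$ states. Fix such an $A$, and fix $F$.

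Let $Y$ be the largest number of disjoint pairs of indices that are each merged in $A$, avoiding $F$, by one of $k^L$ words of length $L+J\ell$. The maximum is also taken over the choice of these words. Applying the preceding estimate in $A_0$ to $F\cup F_0$ gives $\mathbb E_vY\ge W/5$.

Changing one $v_i$ changes $Y$ by at most 1. The bounded differences inequality [10] gives

$$\mathbb P_v(Y<W/10)\le\exp\big(-2(W/10)^2/m\big)\le\exp(-n^{0.19}).$$

If $Y\ge W/10$, then one of the $k^L$ words merges at least $J\nu/10$ of the pairs. ∎

### All sets

**Proposition 10.** There is a constant $C_0$ such that, except with negligible probability, every set $S$ with $\sqrt n/\log n\le|S|\le\sqrt n\log^3n$ has a word $w$ satisfying

$$|Sw|<|S|\qquad\text{and}\qquad |w|\le C_0\,(|S|-|Sw|)\,\kappa(|S|).$$

*Proof.* Put $\eta=C_1/\log n$, where $C_1$ is a large constant. Let $n^{0.4}\le v\le n^{0.9}$. The probability that some set of $v$ states contains both ends of more than $(1+\eta)v$ transitions is at most

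$$\binom nv2^{kv}(2v/n)^{(1+\eta)v}\le\big(2^{k+2}e^{1-C_1/10}\big)^v\le2^{-v}.$$

So, except with negligible probability, no such set exists for any $v$ in this range. Call $A$ *sparse* in that case.

Fix $S$, and let $B_t$ be the set of states reachable from $S$ in at most $t$ steps. For $t\le L$, we have $n^{0.4}\le|B_t|\le n^{0.9}$. If $A$ is sparse, then

$$k|B_t|\le(1+\eta)|B_{t+1}|\qquad(t<L).$$

Since $(1+\eta)^L=O(1)$ and $(1+\eta)/k\le2/3$, it follows that

$$|B_L\setminus B_{L-1}|\ge2\gamma k^L|S|\tag{8}$$

for a constant $\gamma\in(0,1)$.

Now, without conditioning on sparsity, query only the transitions out of $B_{L-1}$. These determine whether (8) holds. Suppose it does. Assign each state of $B_L\setminus B_{L-1}$ to one word $g$ of length $L$ that leads to it from $S$. Each word receives at most $|S|$ states, so at least $\gamma k^L$ words receive at least $m=\lceil\gamma|S|\rceil$ states.

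We thus obtain at least $\gamma k^L$ disjoint sets $U_g\subseteq Sg$ of size $m$, with no queried outgoing transitions. Their union $U$ has at most $n^{0.9}$ states.

Reveal all transitions out of $Q\setminus U$. This determines whether the conclusion of Lemma 9 holds for this $m$ and for $F=U$. The states $ua$, for $u\in U$, remain independent and uniform. If the conclusion holds, the probability that every sample $(ua)_{u\in U_g}$ lacks the word described in Lemma 9 is at most

$$\exp(-\gamma k^Ln^{0.19})\le\exp(-n^{0.53}).$$

There are only $\exp(n^{1/2+o(1)})$ sets $S$. So it is negligibly likely that $A$ is sparse, satisfies the conclusion of Lemma 9, and has a set $S$ for which all the samples fail.

If the sample from $U_g$ succeeds with the word $w'$, then $w=gaw'$ satisfies

$$|S|-|Sw|\ge J\nu/10,\qquad |w|=2L+1+J\ell=O(J\ell).$$

The proposition now follows from (7) and the inequality $\kappa(m)\le\gamma^{-2}\kappa(|S|)$. ∎

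### Constructing the reset word

As in [9, 12], we begin by repeating one letter. We claim that, except with negligible probability,

$$|Qa^{\lceil\sqrt n\rceil}|\le3\sqrt n\log^2n.\tag{9}$$

The $a$-orbit of a given state has at least $t$ elements with probability $(n)_t/n^t\le e^{-t(t-1)/(2n)}$. The number of cyclic points of a uniform map classically has the same distribution. So, except with negligible probability, every orbit and the set of cyclic points each have at most $\sqrt n\log n$ elements.

Reveal whole orbits until their union $Z$ has at least $\sqrt n\log^2n$ states. Except with negligible probability, $|Z|\le2\sqrt n\log^2n$. From any other state, the probability that $\lceil\sqrt n\rceil$ steps neither enter $Z$ nor repeat a state is at most

$$(1-|Z|/n)^{\sqrt n}\le e^{-\log^2n}.$$

Hence, except with negligible probability, every state in the image lies in $Z$ or is cyclic. This proves (9).

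Assume (9) and the conclusions of Propositions 7 and 10. After $a^{\lceil\sqrt n\rceil}$, apply Proposition 10 repeatedly until fewer than $\sqrt n/\log n$ states remain. Since $\kappa$ is decreasing, a step from $m$ states to $m'$ states costs at most $C_0\sum_{m'<i\le m}\kappa(i)$ letters. By (6), all these steps together cost at most $C_0\pi\sqrt n$ letters.

If there is no small sink, Proposition 7 merges the remaining states at a cost of $O(\log n)$ each. This gives a reset word of length $O(\sqrt n)$. By (4), there is no small sink with probability $1-O(n^{1-k})$, which proves the first assertion of Theorem 2.

For the expectation, suppose instead that $A$ is synchronizing and has a small sink. Send the remaining states into the sink one at a time, using at most $n$ letters for each. Then reset the sink with at most $M^3$ letters, by the elementary cubic bound obtained from merging pairs. This reset word has length $O(n^{3/2})$. The case has probability $O(1/n)$, so it contributes $O(\sqrt n)$ to the expectation.

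On the negligible exceptional events, use $\mathrm{rt}\le n^3$. Dividing by $\mathbb P(A\text{ is synchronizing})=1-o(1)$ completes the proof. ∎

## References

1. C. Aistleitner, D. D'Angeli, A. Gutierrez, E. Rodaro, A. Rosenmann, *Circular automata synchronize with high probability*, J. Combin. Theory Ser. A 178 (2021).
2. M. V. Berlinkov, *On the probability of being synchronizable*, arXiv:1304.5774.
3. M. V. Berlinkov, M. Szykuła, *Algebraic synchronization criterion and computing reset words*, arXiv:1412.8363.
4. P. J. Cameron, *Dixon's theorem and random synchronization*, Discrete Math. 313 (2013), 1233–1236.
5. G. Chapuy, G. Perarnau, *Short synchronizing words for random automata*, SODA 2023, 581–604; arXiv:2207.14108.
6. J. D. Dixon, *Asymptotics of generating the symmetric and alternating groups*, Electron. J. Combin. 12 (2005), R56.
7. B. Gerencsér, Zs. Várkonyi, *Fast synchronization of inhomogenous random automata*, arXiv:2206.05043.
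8. A. Kisielewicz, J. Kowalski, M. Szykuła, *A fast algorithm finding the shortest reset words*, arXiv:1203.2822.
9. A. Martinsson, *Synchronizing random automata through repeated 'a' inputs*, arXiv:2306.09040.
10. C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics 1989, 148–188.
11. T. Monteil, K. Nurligareev, *Asymptotic probability of irreducibles I: connectedness*, arXiv preprint, 2024.
12. C. Nicaud, *Fast synchronization of random automata*, APPROX/RANDOM 2016; arXiv:1404.6962.
13. M. Szykuła, *Synchronizing automata: open problems*, EPTCS 451 (2026), 33–47; arXiv:2608.24245.
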